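\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\da}{\omega_h}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Data}{\mathcal{D}}
\newcommand{\MImm}{\mathcal{MI}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cod}{\mathit{Cod}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\F}{\mathsf{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

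\begin{document}

\title{Minimizing immersions of a hyperbolic surface\\ via the polar frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonsante, Mondello and Schlenker showed that the equivariant immersions of a closed hyperbolic surface in $\HH^3$ that minimize the $1$-Schatten energy are parametrized by complex Codazzi tensors $\phi$ of determinant $1$, and that the monodromy maps the space of these tensors biholomorphically onto an open subset of the character variety. We give a short proof of their results, based on the isometric factor in the polar decomposition of the differential. Used as a calibration, this factor gives minimality and uniqueness by one integration by parts. Used as a moving frame, it has Maurer--Cartan form equal to $\phi$ plus a fixed form, which gives both the equations for $\phi$ and the holomorphicity of the monodromy.
\end{abstract}

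\maketitle

\tableofcontents

\section{Introduction and results}

The purpose of this paper is to give a short proof of the four main theorems of \cite{BMS} on minimizing immersions of a hyperbolic surface in hyperbolic $3$-space.

\subsection{Minimal Lagrangian maps and minimizing immersions}

Let $(S,h)$ be a closed, connected, oriented hyperbolic surface of genus $g$. The minimal Lagrangian diffeomorphisms from $(S,h)$ to another hyperbolic surface, studied by Schoen \cite{Schoen} and Labourie \cite{Labourie}, are critical points of the integral of the sum of the singular values of the differential. This functional also makes sense for $3$-dimensional targets. Bonsante, Mondello and Schlenker \cite{BMS} discovered that the immersions minimizing it are governed by holomorphic data.

\subsection{Definitions and notations}

We write $\nabla$, $J$ and $\da$ for the Levi-Civita connection, the complex structure and the area form of $h$. Tensors on $S$ are identified with their lifts to the universal cover $\St$, and $(e_1,e_2)$ denotes a positive orthonormal frame. We put $G=\PSL_2(\C)$.

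An \emph{equivariant map} $(f,\rho)$ consists of a representation $\rho:\pi_1(S)\to G$, called the \emph{monodromy}, and a smooth $\rho$-equivariant map $f:\St\to\HH^3$. Let $b$ be the non-negative self-adjoint operator on $TS$ such that $f$ pulls back the metric of $\HH^3$ to $h(b\bullet,b\bullet)$. The \emph{$1$-Schatten energy} of $f$ is
\[
F(f):=\int_S\tr(b)\,\da\,.
\]

\begin{defi}[Minimizing immersions]
An equivariant immersion $(f,\rho)$ is \emph{minimizing} if it minimizes $F$ among smooth $\rho$-equivariant maps. We denote by $\MImm$ the space of minimizing immersions, with the topology of smooth convergence on compact sets, modulo the action of $G$.
\end{defi}

By Corollary \ref{cor:unique}, local minimizers and critical points give the same class of immersions.

If $f$ is an immersion with positive unit normal $N$, its shape operator $a$ is defined by $\nabla^{\HH^3}N=df\circ a$. Its \emph{immersion datum} is the endomorphism
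\[
\Phi(f,\rho):=b-iJba
\]
of $T_\C S=\C\otimes_\R TS$. Reversing the orientation of $\HH^3$ conjugates $\Phi$; we fix the orientation in Section \ref{ssc:framed}.

\begin{defi}[Space of immersion data]
Extend $h$ and $\nabla$ complex-linearly. Let $\Cod$ be the Fr\'echet space of smooth self-adjoint endomorphisms $\phi$ of $T_\C S$ with $d^\nabla\phi=0$. We set
\[
\Data:=\{\phi\in\Cod\ |\ \det\phi=1,\ \Re\phi\text{ is positive definite}\}\,.
\]
\end{defi}

Let $\cQ$ be the real vector space of holomorphic quadratic differentials on $(S,J)$, and let $\cQ_\C=\C\otimes_\R\cQ$. For $q\in\cQ$, define $b_q$ by $h(b_q\bullet,\bullet)=\Re q$, and extend $q\mapsto b_q$ complex-linearly to $\cQ_\C$. Every $\phi\in\Cod$ can be written uniquely as
\[
\phi=\cod(u)+b_q\,,\qquad\text{where }\cod(u):=u\Id-\Hess(u)\,,
\]
with $u\in C^\infty(S,\C)$ and $q\in\cQ_\C$ (Lemma \ref{lm:split}). We put $Q(\phi):=q$.

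Finally, $\cX$ is the space of conjugacy classes of \emph{non-elementary} representations, that is, those with no fixed point in $\overline{\HH}{}^3$. We denote by $\cX^\circ\subset\cX$ the open subset of those that also preserve no geodesic. It is a complex manifold of dimension $6g-6$ (see Section \ref{sec:monodromy}).

\subsection{Main results}

The following are Theorems A--D of \cite{BMS}. The second is slightly stronger than the original, where $Q|_\Data$ is only shown to be a local biholomorphism.

\begin{maintheorem}[Immersion data of minimizing immersions]\label{thm:A}
The map $\Phi$ is a homeomorphism from $\MImm$ onto $\Data$. Smooth families of minimizing immersions have smooth families of data, and every smooth family in $\Data$ arises in this way.
\end{maintheorem}

\begin{maintheorem}[Manifold structure]\label{thm:B}
The set $\Data$ is a complex submanifold of $\Cod$ of dimension $6g-6$, and $Q$ maps it biholomorphically onto an open subset of $\cQ_\C$.
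\end{maintheorem}

For $\phi\in\Data$, let $\Mon(\phi)=[\rho_\phi]$ be the class of the monodromy of $\Phi^{-1}(\phi)$.

\begin{maintheorem}[The monodromy map is holomorphic]\label{thm:C}
Each $\rho_\phi$ is non-elementary, and in fact $[\rho_\phi]\in\cX^\circ$. The map $\Mon$ is a biholomorphism from $\Data$ onto an open subset of $\cX$ containing the Fuchsian locus.
\end{maintheorem}

Let $\F([\rho])$ be the infimum of $F$ over $\rho$-equivariant immersions.

\begin{maintheorem}[Complexification of the functional]\label{thm:D}
The function $\F_\C([\rho_\phi]):=\int_S\tr(\phi)\,\da$ is holomorphic on $\Mon(\Data)$, and its real part is $\F$.
\end{maintheorem}

\subsection{The method, and earlier work}

The differential of an immersion has a polar decomposition $df=\sigma\circ b$, where $\sigma$ is a field of linear isometric embeddings. We use $\sigma$ in two ways.

First, $f$ is critical exactly when $\Div\sigma=0$. Pairing this equation with the vector field that points from $f$ to a competitor shows that $f$ is the unique minimizer. This replaces the proof in \cite{BMS} that $F$ is convex along geodesic displacements, together with the regularized Schatten norms and matrix inequalities on which it rests.

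Second, $\sigma$ and $N$ form a moving frame $\hat f:\St\to G$. For a minimizing immersion with datum $\phi$ we find
\[
\hat f^{-1}d\hat f=\phi+(\text{a form that depends only on }h)\,.
\]
The Maurer--Cartan equation becomes $d^\nabla\phi=0$, $\det\phi=1$, and the monodromy is computed by a linear differential equation whose coefficients are affine in $\phi$. It is therefore holomorphic. In \cite{BMS} holomorphicity is proved by developing the first-order deformation theory of equivariant immersions and showing that two cocycles, attached to $\dot\phi$ and $i\dot\phi$, are related up to a coboundary. None of that is needed here.

Several ingredients have precedents. Writing a flat $G$-connection in terms of a real connection and the differential of an equivariant map is classical: see Donaldson \cite{Donaldson}, Taubes \cite{Taubes} and \cite[Section 4.1]{BMS}. What matters here is the choice of frame. Bonsante and El Emam \cite{BEE} proved that holomorphic families of complex immersion data have holomorphic monodromy, and used this to simplify the proof that the complex landslide is holomorphic. We rely on the same principle, without complex metrics or holomorphic space forms. Related results on monodromy maps, for complex harmonic maps and complex minimal surfaces, are in \cite{ES,EMRST}. Calibration by a dual field is a standard device for functionals that are homogeneous of degree $1$; for other Schatten energies see \cite{DU}. The splitting of $\Cod$ comes from \cite{OS,BS}. The coercive operator used for Theorem \ref{thm:B} is that of \cite[Section 3.3]{BMS}; we add the observation that it also makes $Q|_\Data$ injective.

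No result of \cite{BMS} is assumed. Besides basic differential geometry and elliptic theory, we use three classical theorems, stated in Section \ref{sec:monodromy}. One is the Schoen--Labourie existence theorem. As in \cite{BMS}, it serves only to show that Fuchsian representations lie in the image of $\Mon$.

\subsection{Structure of the paper}

Section \ref{sec:functional} contains the calibration argument. In Section \ref{sec:minimizing} we compute the Maurer--Cartan form and prove Theorems \ref{thm:A} and \ref{thm:B}. Theorems \ref{thm:C} and \ref{thm:D} follow in Section \ref{sec:monodromy}.

\section{The $1$-energy functional}\label{sec:functional}

In this section we characterize critical immersions and show that they are strict global minimizers.

\subsection{The first variation}

A linear map $L$ from a Euclidean plane to a Euclidean $3$-space factors as $L=\sigma b$, with $b=\sqrt{L^*L}$ and $\sigma$ an isometric embedding. Put $\|L\|_1:=\tr(b)$ and $\langle\tau,L\rangle:=\sum_j\langle\tau e_j,Le_j\rangle$. Taking for $(e_1,e_2)$ an eigenbasis of $b$, we see that
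\begin{equation}\label{eq:dual}
\langle\tau,L\rangle\le\|L\|_1\quad\text{for every $1$-Lipschitz linear map $\tau$, with equality for $\tau=\sigma$.}
\end{equation}
Since $\langle\tau,AL\rangle=\langle A^*\tau,L\rangle$, it follows that $\|AL\|_1\le\|L\|_1$ whenever $A$ is $1$-Lipschitz. If $L$ is injective, then $\|\cdot\|_1$ is smooth near $L$. Its gradient at $L$ is $\sigma$, because $\|\cdot\|_1-\langle\sigma,\cdot\rangle$ attains its minimum there.

We have $F(f)=\int_S\|df\|_1\,\da$, and this also defines $F$ on locally Lipschitz equivariant maps. For an equivariant immersion $(f,\rho)$, put
\[
\sigma:=df\circ b^{-1}\,,\qquad \Div\sigma:=\sum_j(\nabla_{e_j}\sigma)e_j\,.
\]
Here and below, $\nabla$ also denotes the connections induced by the Levi-Civita connections of $S$ and $\HH^3$. If $X$ is a locally Lipschitz equivariant vector field along $f$, the divergence theorem for the vector field $\sigma^*X$ on $S$ gives
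\begin{equation}\label{eq:parts}
\int_S\langle\sigma,\nabla X\rangle\,\da=-\int_S\langle\Div\sigma,X\rangle\,\da\,.
\end{equation}

\begin{lemma}[Critical immersions]\label{lm:critical}
An equivariant immersion $(f,\rho)$ is a critical point of $F$ among $\rho$-equivariant maps if and only if $\Div\sigma=0$.
\end{lemma}

\begin{proof}
Let $(f_t)$ be a smooth path of $\rho$-equivariant maps with $f_0=f$ and variational field $X$. The covariant derivative of $df_t$ at $t=0$ is $\nabla X$, and the gradient of $\|\cdot\|_1$ at $df$ is $\sigma$. So $\frac{d}{dt}F(f_t)|_{t=0}$ is the left-hand side of \eqref{eq:parts}. Every smooth equivariant field $X$ occurs, via $f_t=\exp_f(tX)$, and in particular $X=\Div\sigma$ does.
\end{proof}

\subsection{Critical immersions are minimizing}

\begin{prop}[Calibration inequality]\label{pr:calibration}
Let $(f,\rho)$ be an equivariant immersion with $\Div\sigma=0$, and let $\lambda>0$ be the smaller eigenvalue of $b$. For every locally Lipschitz $\rho$-equivariant map $f'$,
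\[
F(f')\ \ge\ F(f)+\int_S\lambda\,(r\coth r-1)\,\da\,,\qquad\text{where } r:=d_{\HH^3}(f,f')\,.
\]
In particular, $F(f')>F(f)$ unless $f'=f$.
\end{prop}

\begin{proof}
Let $X:=\exp_f^{-1}(f')$, so that $|X|=r$. Fix a point where $f'$ is differentiable and $r>0$. Let $\Pi$ be the orthogonal projection onto $X^\perp$, and let $P$ be the parallel transport from $f'$ to $f$ along the geodesic $t\mapsto\exp_f(tX)$. For a tangent vector $v$, the Jacobi field along this geodesic with initial value $df(v)$ and initial derivative $\nabla_vX$ takes the value $df'(v)$ at $t=1$. In curvature $-1$ this reads
\[
P\,df'=(\Id-\Pi)(df+\nabla X)+\Pi\Big(\cosh r\;df+\frac{\sinh r}{r}\,\nabla X\Big)\,.
\]
Solving for $\nabla X$, we get
\[
\nabla X=A\,df'-df-(r\coth r-1)\,\Pi\,df\,,\qquad A:=\Big(\Id-\Pi+\frac{r}{\sinh r}\,\Pi\Big)P\,.
\]
We pair this identity with $\sigma$. Since $A$ is $1$-Lipschitz, \eqref{eq:dual} gives $\langle\sigma,A\,df'\rangle\le\|df'\|_1$, while $\langle\sigma,df\rangle=\|df\|_1$. In an eigenbasis of $b$, with eigenvalues $\lambda_1,\lambda_2$, we have
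\[
\langle\sigma,\Pi\,df\rangle=\sum_j\lambda_j|\Pi\sigma e_j|^2\ge\lambda\Big(2-\sum_j\langle\sigma e_j,X/r\rangle^2\Big)\ge\lambda\,,
\]
because $\sigma e_1$ and $\sigma e_2$ are orthonormal. Therefore
\[
\langle\sigma,\nabla X\rangle\le\|df'\|_1-\|df\|_1-\lambda\,(r\coth r-1)\,.
\]
This also holds at points of differentiability where $r=0$, since there $\nabla X=df'-df$ and the last term is $0$. By \eqref{eq:parts}, the left-hand side has integral zero. The last assertion holds because $r\coth r>1$ for $r>0$.
\end{proof}

\begin{cor}[Uniqueness and monodromy]\label{cor:unique}
For an equivariant immersion $(f,\rho)$, the following are equivalent: $f$ is minimizing; $f$ is a local minimizer of $F$; $f$ is a critical point of $F$; $\Div\sigma=0$. When they hold, $f$ is the only $\rho$-equivariant minimizer, and $[\rho]\in\cX^\circ$.
\end{cor}

\begin{proof}
Everything except $[\rho]\in\cX^\circ$ follows from Lemma \ref{lm:critical} and Proposition \ref{pr:calibration}. Suppose that $\rho$ preserves a point of $\HH^3$, a geodesic, or a point at infinity. In the first two cases, let $R:\HH^3\to\HH^3$ be the nearest point projection onto the point or the geodesic. In the third, place the fixed point at $\infty$ in the upper half-space and let $R(z,t):=(z,2t)$. In each case $R$ is smooth, $1$-Lipschitz and commutes with $\rho$. So $F(R\circ f)\le F(f)$, and hence $R\circ f=f$. This is impossible, as $f$ is an immersion and the fixed set of $R$ is a point, a geodesic or empty.
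\end{proof}

\section{Minimizing immersions}\label{sec:minimizing}

We now regard $\sigma$ as a moving frame. This identifies $\MImm$ with $\Data$, whose structure we then describe.

\subsection{Framed maps}\label{ssc:framed}

Identify $\mathfrak{sl}_2(\C)$ with $\C^3$ through the basis
\[
\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Then $[x,y]=i\,x\times y$, where $\times$ is the complex-bilinear cross product. The subspace $i\R^3$ is the Lie algebra of $\mathrm{PSU}(2)$, and $\R^3$ with its standard metric is the tangent space of $\HH^3=G/\mathrm{PSU}(2)$ at the base point $o$. We orient $\HH^3$ by this basis.

The group $G$ acts simply transitively on the positive orthonormal frames of $\HH^3$. The real and imaginary parts of its Maurer--Cartan form give the solder form and the Levi-Civita connection. Explicitly, for $\hat f:\St\to G$ and $x:\St\to\R^3$, with $f=\hat f\cdot o$ and $\alpha=\hat f^{-1}d\hat f$, we have
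\begin{equation}\label{eq:structure}
df=\hat f_*(\Re\alpha)\,,\qquad
\nabla(\hat f_*x)=\hat f_*\big(dx+[i\,\Im\alpha,x]\big)=\hat f_*\big(dx+x\times\Im\alpha\big)\,.
\end{equation}

Let $E:=TS\oplus\R n$ be the Euclidean bundle with positive orthonormal frame $(e_1,e_2,n)$, and extend $\nabla$ to $E$ by $\nabla n=0$. Note that $J=n\times\bullet$ on $TS$.

\begin{defi}[Framed maps and their forms]
A \emph{framed map} $(f,\sigma)$ is a smooth map $f:\St\to\HH^3$ together with a smooth field of orientation-preserving isometries $\sigma_p:E_p\to T_{f(p)}\HH^3$. Its \emph{form} is the $1$-form $\phi$ on $\St$, with values in $E_\C=\C\otimes_\R E$, defined by
\begin{equation}\label{eq:form}
df(v)=\sigma\big(\Re\phi(v)\big)\,,\qquad(\nabla_v\sigma)x=\sigma\big(x\times\Im\phi(v)\big)\,.
\end{equation}
\end{defi}

The second equation determines $\Im\phi$ because $\sigma^{-1}\nabla_v\sigma$ is skew-symmetric.

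Fix once and for all a positive orthonormal frame $(e_1,e_2)$ on $\St$, and define the $1$-form $\kappa$ by $\nabla e_1=\kappa\,e_2$. Since $h$ has curvature $-1$, we have $d\kappa=\da$. The frame $(e_1,e_2,n)$ identifies the fibres of $E_\C$ with $\C^3=\mathfrak{sl}_2(\C)$, and $\nabla=d+\kappa\,n\times\bullet$. Framed maps then correspond to smooth maps $\hat f:\St\to G$, via $f=\hat f\cdot o$ and $\sigma=\hat f_*$.

\begin{lemma}[Maurer--Cartan form of a framed map]\label{lm:MC}
A framed map has form $\phi$ if and only if
\begin{equation}\label{eq:key}
\hat f^{-1}d\hat f=\phi-i\kappa\,n\,.
\end{equation}
A smooth $E_\C$-valued $1$-form $\phi$ on $\St$ is the form of some framed map if and only if
\begin{equation}\label{eq:flat}
(d^\nabla\phi)(e_1,e_2)+i\big(\phi(e_1)\times\phi(e_2)-n\big)=0\,,
\end{equation}
and the framed map is then unique up to the action of $G$.
\end{lemma}

\begin{proof}
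Subtracting $\sigma(\nabla x)=\hat f_*(dx-x\times\kappa n)$ from the second formula in \eqref{eq:structure} gives
\[
(\nabla\sigma)x=\sigma\big(x\times(\Im\alpha+\kappa n)\big)\,.
\]
Comparison with \eqref{eq:form} yields \eqref{eq:key}. As $\St$ is simply connected, a form $\alpha$ can be written as $\hat f^{-1}d\hat f$ if and only if $d\alpha(e_1,e_2)+[\alpha(e_1),\alpha(e_2)]=0$, and $\hat f$ is unique up to left translation. For $\alpha=\phi-i\kappa n$, this expression equals
\[
d\phi(e_1,e_2)+\kappa(e_1)\,n\times\phi(e_2)-\kappa(e_2)\,n\times\phi(e_1)-in+i\,\phi(e_1)\times\phi(e_2)\,.
\]
The first three terms add up to $(d^\nabla\phi)(e_1,e_2)$.
\end{proof}

\subsection{Euler--Lagrange equations}

The \emph{polar frame} of an equivariant immersion $(f,\rho)$ is obtained by extending $\sigma=df\circ b^{-1}$ to $E$ by $\sigma(n):=N$. Its form $\phi$ descends to $S$, and $\Re\phi=b$.

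\begin{prop}[Form of a minimizing immersion]\label{pr:EL}
An equivariant immersion is minimizing if and only if the form $\phi$ of its polar frame takes values in $T_\C S$ and is self-adjoint. In this case $\phi=b-iJba$.
\end{prop}

\begin{proof}
The real part $b$ is always $TS$-valued and self-adjoint. Let $(\psi_{kj})$ be the $3\times2$ matrix of $\Im\phi$. By \eqref{eq:form},
\[
\sigma^{-1}(\Div\sigma)=\sum_je_j\times\Im\phi(e_j)=\psi_{32}\,e_1-\psi_{31}\,e_2+(\psi_{21}-\psi_{12})\,n\,.
\]
So the first claim follows from Corollary \ref{cor:unique}. Taking $x=n$ in \eqref{eq:form}, we get $\sigma(bav)=\nabla_vN=\sigma(n\times\Im\phi(v))$. If $\Im\phi$ is $TS$-valued, this says that $ba=J\,\Im\phi$, that is, $\Im\phi=-Jba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\phi$ takes values in $T_\C S$, then so does $d^\nabla\phi$, while $\phi(e_1)\times\phi(e_2)=(\det\phi)\,n$. Hence, for such $\phi$,
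\[
\eqref{eq:flat}\quad\Longleftrightarrow\quad d^\nabla\phi=0\ \text{ and }\ \det\phi=1\,.
\]
By Proposition \ref{pr:EL} and Lemma \ref{lm:MC}, the datum of a minimizing immersion $(f,\rho)$ therefore lies in $\Data$ and determines $f$ up to $G$. An equivariant immersion determines its monodromy, so $\Phi:\MImm\to\Data$ is injective.

Conversely, let $\phi\in\Data$ and fix $p_0\in\St$. Let $(f_\phi,\sigma)$ be the framed map with form $\phi$ normalized by $\hat f_\phi(p_0)=1$. For $\gamma\in\pi_1(S)$, extend $d\gamma$ to $E$ by fixing $n$. The framed map $(f_\phi\circ\gamma,\sigma\circ d\gamma)$ also has form $\phi$, so it is the image of $(f_\phi,\sigma)$ under a unique element $\rho_\phi(\gamma)\in G$. By uniqueness, $\rho_\phi$ is a representation. Evaluating at $p_0$, we find
\begin{equation}\label{eq:rho}
\rho_\phi(\gamma)=\hat f_\phi(\gamma p_0)\,k_\gamma\,,
\end{equation}
where $k_\gamma\in\mathrm{PSU}(2)$ is the rotation representing $d\gamma_{p_0}$ in the frame $(e_1,e_2,n)$. It does not depend on $\phi$. Since $df_\phi=\sigma\circ\Re\phi$ and $\Re\phi$ is self-adjoint and positive, $f_\phi$ is an immersion with polar frame $\sigma$. By Proposition \ref{pr:EL}, it is minimizing with datum $\phi$.

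The datum $b-iJba$ is a smooth function of the $2$-jet of the immersion. So $\Phi$ is continuous and sends smooth families to smooth families. In the other direction, $\hat f_\phi$ is obtained by solving the linear differential equation \eqref{eq:key} along the geodesics issuing from $p_0$. Thus $\hat f_\phi$, with all its derivatives, depends continuously on $\phi$ and smoothly on parameters. The same holds for $\rho_\phi$ by \eqref{eq:rho}.
\end{proof}

\subsection{Structure of the space of immersion data}

We first justify the definition of $Q$.

\begin{lemma}[Splitting of Codazzi operators \cite{OS,BS}]\label{lm:split}
The map $(u,q)\mapsto\cod(u)+b_q$ is an isomorphism of Fr\'echet spaces from $C^\infty(S,\C)\oplus\cQ_\C$ onto $\Cod$.
\end{lemma}

\begin{proof}
In curvature $-1$, both $d^\nabla\Hess(u)$ and $d^\nabla(u\Id)$ send $(v,w)$ to $du(v)w-du(w)v$, so $\cod(u)\in\Cod$. We have $\tr\cod(u)=2u-\Delta u$, and $2-\Delta$ is an automorphism of $C^\infty(S,\C)$. Hence $\Cod$ is the topological direct sum of the image of $\cod$ and the subspace of traceless elements. The latter are exactly the $b_q$, since for a traceless symmetric tensor the Codazzi equation is the Cauchy--Riemann equation of the associated quadratic differential.
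\end{proof}

For an endomorphism $\psi$ of $T_\C S$, let $\psi^\#:=(\tr\psi)\Id-\psi$. The determinant is a quadratic form, with associated symmetric bilinear form $\frac12\tr(\psi^\#\chi)$. Put
\[
L_\psi u:=\tr\big(\psi^\#\cod(u)\big)\,.
\]
We write $\mathcal C^k$ for the H\"older space $C^{k,1/2}(S,\C)$. We use Schauder theory for strongly elliptic systems as in \cite[Chapter 6]{Morrey}.

\begin{lemma}[Invertibility of $L_\psi$]\label{lm:L}
If $\psi\in\Cod$ and $\Re\psi$ is positive definite, then $L_\psi:\mathcal C^{k+2}\to\mathcal C^k$ is an isomorphism for all $k\ge0$.
\end{lemma}

\begin{proof}
Tracing the Codazzi equation gives $\Div\psi=\grad\tr\psi$, that is, $\Div\psi^\#=0$. Hence $L_\psi u=(\tr\psi)u-\Div(\psi^\#\grad u)$. As $\psi^\#$ is self-adjoint,
\[
\Re\int_S\bar u\,L_\psi u\,\da=\int_S\Big(\tr(\Re\psi)\,|u|^2+h\big((\Re\psi)^\#\grad u,\grad\bar u\big)\Big)\da\ \ge\ c\,\|u\|^2_{H^1}
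\]
for some $c>0$. The Lax--Milgram theorem and Schauder regularity give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\phi,\phi'\in\Data$ have the same image under $Q$, so that $\phi-\phi'=\cod(u)$. Then
\[
0=\det\phi-\det\phi'=\tfrac12L_{\phi+\phi'}u\,,
\]
and $u=0$ by Lemma \ref{lm:L}. Thus $\Data$ is the graph of a map $q\mapsto u_q$ from $U:=Q(\Data)$ to $C^\infty(S,\C)$. It is not empty, since $\Id\in\Data$.

Fix $k\ge1$ and $\phi\in\Data$. The polynomial map
\[
\mathcal C^{k+2}\times\cQ_\C\to\mathcal C^k\,,\qquad(u,q)\mapsto\det\big(\cod(u)+b_q\big)-1
\]
vanishes at $\phi$, and its partial derivative in $u$ there is the isomorphism $L_\phi$. By the holomorphic implicit function theorem, for $q$ near $Q(\phi)$ it has a zero $u\in\mathcal C^{k+2}$ that depends holomorphically on $q$, and for which $\cod(u)+b_q$ has positive real part.

Such a zero is smooth. Indeed, suppose that $u\in\mathcal C^{m+2}$ with $m\ge1$, and differentiate the equation in local coordinates. Each first derivative of $u$ solves a linear strongly elliptic equation whose coefficients and right-hand side are of class $C^{m,1/2}$. So $u\in\mathcal C^{m+3}$, and we can iterate.

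It follows that $q\in U$ and $u=u_q$. Hence $U$ is open, and $q\mapsto u_q$ is holomorphic into every $\mathcal C^{k+2}$, and so into $C^\infty(S,\C)$. The biholomorphism $(u,q)\mapsto(u-u_q,q)$ of $C^\infty(S,\C)\times U$ sends $\Data$ onto $\{0\}\times U$. Finally, $\dim_\C\cQ_\C=\dim_\R\cQ=6g-6$.
\end{proof}

\section{Holomorphicity of the monodromy map}\label{sec:monodromy}

We use the following classical results.

\begin{enumerate}
\item[(a)] The irreducible representations $\pi_1(S)\to G$ with trivial centralizer form a complex submanifold of $G^{2g}$ on which $G$ acts freely and properly. The quotient is a complex manifold of dimension $6g-6$ \cite{Goldman,Sikora}.
\item[(b)] An injective holomorphic map between complex manifolds of the same dimension is a biholomorphism onto an open subset \cite[Chapter I, \S2]{Range}.
\item[(c)] For every hyperbolic metric $h^\star$ on $S$ there is a real, positive, self-adjoint operator $b$ with $d^\nabla b=0$ and $\det b=1$ such that $h(b\bullet,b\bullet)$ is isotopic to $h^\star$ (\cite{Labourie,Schoen}; see \cite[Section 1.3]{cyclic} for this formulation).
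\end{enumerate}

A representation that is reducible, or that commutes with a non-trivial element of $G$, preserves a point at infinity or a geodesic. So $\cX^\circ$ is an open subset of the manifold in (a).

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Corollary \ref{cor:unique}, the map $\Mon$ takes values in $\cX^\circ$. It is injective: two minimizing immersions with conjugate monodromies differ by an element of $G$, again by Corollary \ref{cor:unique}, and so they have the same datum.

Fix $\gamma\in\pi_1(S)$ and a smooth path $c:[0,1]\to\St$ from $p_0$ to $\gamma p_0$. By \eqref{eq:key} and \eqref{eq:rho}, we have $\rho_\phi(\gamma)=\pm Y(1)\,k_\gamma$, where the $2\times2$ matrix $Y(s)$ solves
\[
\dot Y=Y\cdot\big(\phi(\dot c)-i\kappa(\dot c)\,n\big)\,,\qquad Y(0)=\Id\,.
\]
The coefficients are complex-affine in $\phi$, so $\rho_\phi(\gamma)$ is a holomorphic function of $\phi$. Hence $\Mon$ is holomorphic. By Theorem \ref{thm:B}, (a) and (b), it is a biholomorphism onto an open subset of $\cX^\circ$.

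Every Fuchsian representation is conjugate in $G$ to the holonomy of a hyperbolic metric $h^\star$ on $S$. The operator $b$ given by (c) belongs to $\Data$ and is real, so $f_b$ has vanishing shape operator. Thus $f_b$ is a developing map for $h(b\bullet,b\bullet)$ with values in a totally geodesic plane, and $\Mon(b)$ is the given Fuchsian class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $f_\phi$ is a minimizing immersion,
\[
\F([\rho_\phi])=F(f_\phi)=\int_S\tr(\Re\phi)\,\da=\Re\,\F_\C([\rho_\phi])\,.
\]
The function $\F_\C$ is the composition of the holomorphic map $\Mon^{-1}$ with the continuous complex-linear form $\phi\mapsto\int_S\tr(\phi)\,\da$ on $\Cod$.
\end{proof}

\section{Questions and applications}

In \cite[Section 5.2]{BMS} it is asked whether minimizers are unique among maps of low regularity. Proposition \ref{pr:calibration} gives a partial answer: for $[\rho]\in\Mon(\Data)$, the smooth minimizing immersion is the only minimizer among locally Lipschitz $\rho$-equivariant maps.

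Theorems \ref{thm:B} and \ref{thm:C} show that $q=Q\circ\Mon^{-1}$ is a global holomorphic chart on $\Mon(\Data)$, in which $\F_\C=2\int_Su_q\,\da$. Our arguments do not address whether $\Mon(\Data)$ contains all quasi-Fuchsian representations \cite[Section 5.1]{BMS}.

\end{document}
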